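\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sol}{\mathrm{sol}}

\title[Lieb--Thirring inequalities for divergence-free fields]
{Lieb--Thirring inequalities for divergence-free vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}{\normalfont\fontsize{8}{10}\selectfont
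{\bfseries Abstract.}
For all $d\ge2$ and $\gamma\ge1$ we show that the optimal
Lieb--Thirring constant of the Stokes operator in $\R^d$ is at most
$d-1$ times the scalar constant, and that equality holds if and only
if the scalar constant is semiclassical. This gives the sharp
inequality for the Stokes operator when $\gamma\ge3/2$, and for all
$\gamma\ge1$ in high dimensions. In the plane, incompressibility
strictly lowers the constant for orthonormal families. In three
dimensions, the Lieb--Thirring conjecture for the negative trace is
equivalent to the identity
$\LL^{\sol}_{1,3}=2\LL_{1,3}$.
\par}
\end{quote}

\section{Introduction}\label{S:Intro}

Let $d\ge2$, $\gamma\ge1$ and $0\le V\in L_{\gamma+d/2}(\R^d)$.
The negative eigenvalues $\nu_j$ of the operator $H=-\Delta-V$
obey the Lieb--Thirring inequality~\cite{LT}
\begin{equation}\label{LT}
\sum_j|\nu_j|^\gamma\le\LL_{\gamma,d}\int V(x)^{\gamma+d/2}dx.
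\end{equation}
All constants denoted by $\LL$ and $\kk$ without the superscript
``cl'' are the optimal ones. By the Weyl asymptotics,
$$
\LL_{\gamma,d}\ge\LL_{\gamma,d}^{\cl}
=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\Gamma(\gamma+d/2+1)}\,.
$$
Laptev and Weidl~\cite{LW} proved that equality holds for
$\gamma\ge3/2$. Read and Schulz~\cite{RS} recently obtained
\begin{equation}\label{RS}
\LL_{\gamma,d}\le\frac2{\sqrt3}\,\LL_{\gamma,d}^{\cl}
\end{equation}
for $\gamma=1$, and hence, by~\cite{AL}, for all $\gamma\ge1$.
Lieb and Thirring conjectured that $\LL_{1,d}=\LL_{1,d}^{\cl}$ for
$d\ge3$. The preprint~\cite{CDL} proves this for all sufficiently
large $d$, while the case $d=3$ is open. In the plane,
$\LL_{\gamma,2}>\LL_{\gamma,2}^{\cl}$ for $\gamma=1$ and, according
to the numerical values of the one-particle constant, at least for
$\gamma\le1.165$. See~\cite{FGL} and the introduction
of~\cite{FI} for further results.

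For $\gamma=1$ the dual form of~\eqref{LT} concerns families
$\{\varphi_j\}_{j=1}^N\subset H^1(\R^d)$ that are orthonormal in
$L_2$. With $\rho=\sum_j|\varphi_j|^2$ it reads
\begin{equation}\label{orth}
\int\rho^{1+2/d}dx\le\kk_d\sum_{j=1}^N\|\nabla\varphi_j\|^2,
\qquad
\kk_d=\frac2d\Bigl(1+\frac d2\Bigr)^{1+2/d}\LL_{1,d}^{2/d}.
\end{equation}

Since Lieb's paper~\cite{Lieb}, inequality~\eqref{orth} has been the
main tool for estimating the dimension of attractors of the
Navier--Stokes equations (see~\cite{T}, \cite{IKZ}). There it is
applied to \emph{divergence-free} vector fields. The corresponding
spectral problem is given by the quadratic form
\begin{equation}\label{form}
\|\nabla u\|^2-\int V|u|^2dx,\qquad
u\in H^1(\R^d;\mathbb{C}^d),\quad\div u=0.
\end{equation}
We denote its negative eigenvalues by $\mu_j$, and the best constant
in~\eqref{LT} with $\mu_j$ in place of $\nu_j$ by
$\LL_{\gamma,d}^{\sol}$. The best constant $\kk_d^{\sol}$
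in~\eqref{orth} for divergence-free families is related to
$\LL_{1,d}^{\sol}$ by the same formula.

Ignoring the constraint gives
$\LL^{\sol}_{\gamma,d}\le d\,\LL_{\gamma,d}$. In two dimensions
Ilyin, Miranville and Titi~\cite{IMT} removed the factor $2$ by
pairing each field with its rotation through a right angle, so that
$\kk_2^{\sol}\le\kk_2$. The bounds for divergence-free fields on the
sphere and the torus in~\cite{I11} rest on the same argument. It is
natural to ask whether the constraint does more than remove one of
the $d$ polarizations.

We answer this question for every $d\ge2$ and $\gamma\ge1$. We show
that
\begin{equation}\label{main1}
\LL_{\gamma,d}^{\cl}\le\frac{\LL_{\gamma,d}^{\sol}}{d-1}
\le\LL_{\gamma,d},
\end{equation}
and that the upper gap controls the lower one:
\begin{equation}\label{main2}
\frac{\LL_{\gamma,d}^{\sol}}{d-1}-\LL_{\gamma,d}^{\cl}
\le C_{\gamma,d}
\biggl(\LL_{\gamma,d}-\frac{\LL_{\gamma,d}^{\sol}}{d-1}\biggr)^\theta,
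\end{equation}
where $\theta=1/8$ for $\gamma=1$ and
$\theta=(\gamma-1)/(8\gamma)$ for $\gamma>1$. Our main result
follows:
\begin{equation}\label{iff}
\LL_{\gamma,d}^{\sol}=(d-1)\LL_{\gamma,d}
\quad\text{if and only if}\quad
\LL_{\gamma,d}=\LL_{\gamma,d}^{\cl}.
\end{equation}
Thus, whenever the scalar constant is known to be semiclassical, we
obtain the sharp constant for the Stokes operator. In every other
case incompressibility gives a strict additional gain.
Inequality~\eqref{main1} is elementary, although we have not found
it in the literature for $d\ge3$. The substance of the paper
is~\eqref{main2}.

We stress what is not proved. We do not settle the Lieb--Thirring
conjecture for $d=3$, and we do not find the value of
$\kk_2^{\sol}$. Our lower bound for $\kk_2-\kk_2^{\sol}$ is explicit,
but too small to be of numerical use.

In section~\ref{S:trace} we treat the negative trace. Averaging over
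the components turns a divergence-free family into a scalar operator
$0\le G\le1$. If this costs almost nothing in~\eqref{orth}, then $G$
is almost a projection. On the other hand, transversality prevents
$G$ from being a projection unless its kernel in momentum space
couples only nearly parallel momenta. Such operators turn out to
satisfy~\eqref{orth} with nearly the semiclassical constant.

In section~\ref{S:higher} we pass to $\gamma>1$ by averaging over the
spectral parameter, as in~\cite{AL}, and we collect the
consequences.

In section~\ref{S:Aux} we prove the two scalar inequalities just
described. The second one starts from Rumin's decomposition in
momentum space~\cite{Rumin}. The interference between low and high
momenta is then estimated separately in Fourier variables, an idea
taken from~\cite{FLLS}. Inequalities with a nearly semiclassical
constant and an error term of a different kind, involving
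$\nabla\sqrt\rho$, are due to Nam~\cite{Nam} and to Seiringer and
Solovej~\cite{SS}.

We end the introduction with notation. Let $\omega_d$ be the volume
of the unit ball in $\R^d$, and put
$$
r=d-1,\qquad q=1+\frac2d,\qquad a=\frac{\omega_d}{(2\pi)^d},\qquad
b=\frac{3\pi\omega_{d-1}}{\omega_d}\,.
$$
The value of $\kk_d$ corresponding to $\LL^{\cl}_{1,d}$ is
$\kk_d^{\cl}=q\,a^{2/d}$. The Fourier transform is unitary, and
$s(\xi,\eta)$ is the sine of the angle between $\xi,\eta\in\R^d$.

Let $\mathcal D$ be the set of operators on $L_2(\R^d)$ of the form
$$
G=\sum_{j=1}^Nn_j|\varphi_j\rangle\langle\varphi_j|,\qquad
0\le n_j\le1,
$$
where the $\varphi_j\in H^1(\R^d)$ are orthonormal. We write
$$
\rho_G=\sum_jn_j|\varphi_j|^2,\quad
T(G)=\sum_jn_j\|\nabla\varphi_j\|^2,\quad
\widehat G(\xi,\eta)=\sum_jn_j\widehat\varphi_j(\xi)
\overline{\widehat\varphi_j(\eta)}.
$$
These quantities are linear in $G$, and
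$\Tr HG=T(G)-\int V\rho_G\,dx$. For $G\in\mathcal D$ and $E\ge0$ the
variational principle and~\eqref{LT} give
\begin{equation}\label{var}
\Tr(H+E)G\ge-\sum_j(|\nu_j|-E)_+,\qquad
\int\rho_G^q\,dx\le\kk_dT(G).
\end{equation}
Finally, we introduce
$$
X(G)=T(G-G^2),\qquad
Y(G)=\iint|\xi|^2s(\xi,\eta)^2|\widehat G(\xi,\eta)|^2d\xi\,d\eta.
$$
The first quantity measures how far $G$ is from a projection. The
second measures the coupling between different directions in
momentum space. Note that
\begin{equation}\label{TG2}
T(G^2)=\iint|\xi|^2|\widehat G(\xi,\eta)|^2d\xi\,d\eta\le T(G).
\end{equation}

\section{The negative trace and orthonormal families}\label{S:trace}

Let $\{u_j\}_{j=1}^N\subset H^1(\R^d;\mathbb C^d)$ be orthonormal in
$L_2$, with $\div u_j=0$. We associate with this family the scalar
operator
\begin{equation}\label{G}
G=\frac1r\sum_{j=1}^N\sum_{\alpha=1}^d
|u_j^\alpha\rangle\langle u_j^\alpha|,
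\end{equation}
where the $u_j^\alpha$ are the components of $u_j$. Then
\begin{equation}\label{rhoT}
\sum_j|u_j|^2=r\rho_G,\qquad\sum_j\|\nabla u_j\|^2=rT(G).
\end{equation}

\begin{lemma}\label{L:avg}
The operator~\eqref{G} belongs to $\mathcal D$, and
\begin{equation}\label{YX}
Y(G)\le rX(G).
\end{equation}
\end{lemma}

\begin{proof}
The orthogonal projection $P$ onto divergence-free fields is the
Fourier multiplier with symbol
$P(\xi)=I-\xi\otimes\xi/|\xi|^2$. We have
$$
\tr P(\xi)=r,\qquad\tr P(\xi)P(\eta)=r-s(\xi,\eta)^2.
$$
Let $e_1,\dots,e_d$ be the standard basis. For $f\in L_2(\R^d)$,
Bessel's inequality gives
$$
r(Gf,f)=\sum_{\alpha,j}|(P(fe_\alpha),u_j)|^2
\le\sum_\alpha\|P(fe_\alpha)\|^2=r\|f\|^2.
$$
Hence $G\in\mathcal D$. (The same count of polarizations underlies
the Li--Yau bound for the Stokes operator in~\cite{IStokes}.)

Consider the $d\times d$ matrix
$M(\xi,\eta)=\sum_j\widehat u_j(\xi)\widehat u_j(\eta)^*$, and let
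$|M|$ be its Hilbert--Schmidt norm. By orthonormality,
$\int|M(\xi,\eta)|^2d\eta=\sum_j|\widehat u_j(\xi)|^2$. Therefore
\begin{equation}\label{TM}
T(G)=\frac1r\iint|\xi|^2|M(\xi,\eta)|^2d\xi\,d\eta.
\end{equation}
Since $\div u_j=0$, we have $M=P(\xi)MP(\eta)$. With
$s=s(\xi,\eta)$, the Cauchy--Schwarz inequality gives
$$
r^2|\widehat G(\xi,\eta)|^2=|\tr M|^2
=\bigl|\tr\bigl(P(\eta)P(\xi)M\bigr)\bigr|^2\le(r-s^2)|M|^2.
$$
It follows that $(1+s^2/r)|\widehat G|^2\le|M|^2/r$. We multiply by
$|\xi|^2$ and integrate. In view of~\eqref{TG2} and~\eqref{TM} the
result is $T(G^2)+Y(G)/r\le T(G)$, which is~\eqref{YX}.
\end{proof}

\begin{theorem}\label{T:sandwich}
Inequalities~\eqref{main1} hold for all $d\ge2$ and $\gamma\ge1$.
Moreover, for every $V$ and every $E\ge0$,
\begin{equation}\label{Riesz}
\sum_j(|\mu_j|-E)_+\le(d-1)\sum_j(|\nu_j|-E)_+.
\end{equation}
\end{theorem}

\begin{proof}
For $E>0$ the form~\eqref{form} has finitely many eigenvalues below
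$-E$. Let $G_E$ be the operator~\eqref{G} built from the
corresponding orthonormal eigenfunctions. By~\eqref{rhoT},
\begin{equation}\label{GE}
\Tr(H+E)G_E=-\frac1r\sum_j(|\mu_j|-E)_+.
\end{equation}
Together with~\eqref{var} this proves~\eqref{Riesz}. The case $E=0$
follows by monotone convergence, and gives the upper bound
in~\eqref{main1} for $\gamma=1$. For $\gamma>1$ we
integrate~\eqref{Riesz} using
\begin{equation}\label{m}
t^\gamma=\int_0^\infty(t-E)_+\,dm(E),\qquad
dm(E)=\gamma(\gamma-1)E^{\gamma-2}dE.
\end{equation}

For the lower bound let $\Omega$ be a ball. The eigenvalues
$\lambda_j$ of the Stokes operator in $\Omega$ with Dirichlet
boundary conditions satisfy
$\#\{j:\lambda_j<\Lambda\}\sim ra|\Omega|\Lambda^{d/2}$ as
$\Lambda\to\infty$, see~\cite{Met}. We take $V=\Lambda$ in $\Omega$
and $V=0$ outside, and extend the eigenfunctions by zero. The
min-max principle gives
$$
\sum_j|\mu_j|^\gamma\ge\sum_j(\Lambda-\lambda_j)_+^\gamma
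\sim r\,\LL_{\gamma,d}^{\cl}\int V^{\gamma+d/2}dx.\qedhere
$$
\end{proof}

We now turn to~\eqref{main2} for $\gamma=1$. It is convenient to
state it for orthonormal families.

\begin{theorem}\label{T:trace}
Let $\kappa=(d-1)^{-2/d}\kk_d^{\sol}$. Then
$\kk_d^{\cl}\le\kappa\le\kk_d$ and
\begin{equation}\label{kappa}
\Bigl(\frac{\kappa}{\kk_d^{\cl}}\Bigr)^{d/(d+2)}
\le1+A_d\Bigl(1-\frac\kappa{\kk_d}\Bigr)^{1/8},
\end{equation}
where $A_d=b^{1/2}\bigl((d-1)(1+\sqrt{d+2})\bigr)^{1/4}$.
In particular, \eqref{main2} holds for $\gamma=1$ with $\theta=1/8$.
\end{theorem}

\begin{proof}
The first statement is~\eqref{main1} for $\gamma=1$. Take an
orthonormal divergence-free family, let $G$ be given by~\eqref{G},
and put
$$
\kappa_G=\frac1{T(G)}\int\rho_G^q\,dx,\qquad
\delta=1-\frac{\kappa_G}{\kk_d}\in[0,1].
$$
By~\eqref{rhoT}, the supremum of $\kappa_G$ over all such families is
$\kappa$. Lemma~\ref{L:avg} and Proposition~\ref{P:proj} below give
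$$
Y(G)\le rX(G)\le r(1+\sqrt{d+2})\,\delta^{1/2}\,T(G).
$$
Substituting this into inequality~\eqref{TF2} of
Proposition~\ref{P:TF}, we obtain
$$
(\kappa_G/\kk_d^{\cl})^{1/q}\le1+A_d\delta^{1/8}.
$$
Letting $\kappa_G\to\kappa$ proves~\eqref{kappa}.

Finally, put $\ell=\LL_{1,d}^{\sol}/r$. Then
$\kappa/\kk_d^{\cl}=(\ell/\LL_{1,d}^{\cl})^{2/d}$ and
$\kappa/\kk_d=(\ell/\LL_{1,d})^{2/d}\ge\ell/\LL_{1,d}$. Hence
$$
\ell\le\LL_{1,d}^{\cl}
\Bigl(1+A_d\bigl(1-\ell/\LL_{1,d}\bigr)^{1/8}\Bigr)^{1+d/2},
$$
which implies~\eqref{main2}.
\end{proof}

\begin{corollary}\label{C:plane}
In the plane,
$$
\frac1{2\pi}\le\kk_2^{\sol}<\kk_2\le\frac1{\sqrt3\,\pi}\,.
$$
\end{corollary}

\begin{proof}
We have $\kk_2^{\cl}=1/(2\pi)$, and the last inequality
is~\eqref{RS}. By~\eqref{kappa} it remains to check that
$\kk_2>1/(2\pi)$. The Gaussian
$\varphi=\pi^{-1/2}e^{-|x|^2/2}$ satisfies
$\|\varphi\|=\|\nabla\varphi\|=1$ and
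$\int\varphi^4dx=1/(2\pi)$. If $\kk_2$ were equal to $1/(2\pi)$, then
$\varphi$ would be extremal in~\eqref{orth} with $N=1$. It would
then solve an equation $-\Delta\varphi=c_1\varphi^3-c_2\varphi$ with
constant coefficients. This is impossible, since
$-\Delta\varphi=(2-|x|^2)\varphi$.
\end{proof}

\begin{remark}
For $d=2$ we have $b=6$ and $A_2=3.22\dots$. With the numerical
value $0.1709$ of the one-particle constant, \eqref{kappa} gives a
relative gap between $\kk_2^{\sol}$ and $\kk_2$ of order only
$10^{-16}$. We do not know whether $\kk_2^{\sol}=1/(2\pi)$.
\end{remark}

\begin{remark}
Extension by zero shows that the upper bounds for
$\LL^{\sol}_{\gamma,d}$ and $\kk_d^{\sol}$ apply to the Stokes
operator with Dirichlet boundary conditions in any domain. The proof
of~\eqref{Riesz} also works on a flat torus for functions and fields
with zero mean, with Fourier series in place of integrals. On
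$\mathbb T^3$, for instance, the divergence-free constant is at most
twice the scalar constant considered in~\cite{I11}.
\end{remark}

\section{Higher moments and sharp constants}\label{S:higher}

For $\gamma>1$ we prove a statement about each individual potential.
Throughout this section $C$ denotes constants depending only on
$\gamma$ and $d$, and
$$
I=\int V^{\gamma+d/2}dx,\qquad J(E)=\int(V-E)_+^{1+d/2}dx.
$$
With $m$ as in~\eqref{m}, a Beta integral gives
\begin{equation}\label{J}
\LL_{1,d}^{\cl}\int_0^\infty J(KE)\,dm(E)
=K^{1-\gamma}\,\LL_{\gamma,d}^{\cl}\,I,\qquad K>0.
\end{equation}

\begin{theorem}\label{T:higher}
Let $\gamma>1$ and $0<\delta\le1/4$. If
\begin{equation}\label{hyp}
\sum_j|\nu_j|^\gamma-\frac1{d-1}\sum_j|\mu_j|^\gamma\le\delta I,
\end{equation}
then
\begin{equation}\label{concl}
\frac1{d-1}\sum_j|\mu_j|^\gamma
\le\bigl(\LL_{\gamma,d}^{\cl}+C\delta^{\theta}\bigr)I,
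\qquad\theta=\frac{\gamma-1}{8\gamma}\,.
\end{equation}
Consequently, \eqref{main2} holds for $\gamma>1$.
\end{theorem}

\begin{proof}
For $E>0$ let $G_E$ be as in~\eqref{GE}. We put
$$
h=H+E,\qquad Q=G_E-G_E^2\in\mathcal D,\qquad
D(E)=\Tr h_-+\Tr hG_E,
$$
and write $T(E)=T(G_E)$ and $X(E)=X(G_E)=T(Q)$. The operator $h_-$
has finite rank. By~\eqref{var}, \eqref{GE}, \eqref{m}
and~\eqref{hyp},
\begin{equation}\label{D}
D(E)\ge0,\qquad\int_0^\infty D(E)\,dm(E)\le\delta I.
\end{equation}

We first bound $T(E)$. Since $\Tr hG_E\le0$, H\"older's inequality
and~\eqref{var} give
$$
T(E)\le\int(V-E)_+\rho_{G_E}dx
\le J(E)^{2/(d+2)}\bigl(\kk_dT(E)\bigr)^{d/(d+2)}.
$$
Hence $T(E)\le\kk_d^{d/2}J(E)$, and by~\eqref{J}
\begin{equation}\label{intT}
\int_0^\infty T(E)\,dm(E)\le CI.
\end{equation}

Next we show that $X(E)$ is small on average. We have
$$
D(E)=\Tr h_-(1-G_E)+\Tr h_+G_E,
$$
while $Q\le1-G_E$ and $Q\le G_E$. Therefore
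\begin{equation}\label{hQ}
\Tr|h|Q\le D(E).
\end{equation}
Let $0<\tau\le1/2$. The spectral projection of $h$ onto
$(-\tau E,\tau E)$ has rank
$$
n(E)=\#\bigl\{j:\ \bigl|E-|\nu_j|\bigr|<\tau E\bigr\}.
$$
Since $Q\le1$, inequality~\eqref{hQ} gives
$E\Tr Q\le D(E)/\tau+En(E)$. Furthermore,
$$
\int_0^\infty En(E)\,dm(E)
=(\gamma-1)\bigl((1-\tau)^{-\gamma}-(1+\tau)^{-\gamma}\bigr)
\sum_j|\nu_j|^\gamma\le C\tau I.
$$
Thus
\begin{equation}\label{EQ}
\int_0^\infty E\Tr Q\,dm(E)\le C(\delta/\tau+\tau)I.
\end{equation}
For $K\ge1$ we use $V-E\le KE+(V-KE)_+$ and~\eqref{hQ} to obtain
$$
X(E)=\Tr hQ+\int(V-E)\rho_Q\,dx
\le D(E)+KE\Tr Q+\int(V-KE)_+\rho_Q\,dx.
$$
By~\eqref{var} and~\eqref{LT} for the potential $2(V-KE)_+$, the last
integral is at most $X(E)/2+2^{d/2}\LL_{1,d}J(KE)$. We absorb
$X(E)/2$ and integrate, using~\eqref{D}, \eqref{EQ} and~\eqref{J}:
$$
\int_0^\infty X(E)\,dm(E)
\le C\bigl(\delta+K(\delta/\tau+\tau)+K^{1-\gamma}\bigr)I.
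$$
The choice $\tau=\delta^{1/2}$, $K=\delta^{-1/(2\gamma)}$ yields
\begin{equation}\label{intX}
\int_0^\infty X(E)\,dm(E)\le C\delta^{4\theta}I.
\end{equation}

We now apply inequality~\eqref{TF1} of Proposition~\ref{P:TF} to
$G_E$, and use $Y(G_E)\le rX(E)$ from Lemma~\ref{L:avg}. For
$\varepsilon>0$ and $\rho=\rho_{G_E}$ we find from~\eqref{GE} that
$$
\aligned
\frac1r\sum_j(|\mu_j|-E)_+
&\le\int\biggl((V-E)_+\rho
-\frac{\rho^q}{(1+\varepsilon)^{2/d}\kk_d^{\cl}}\biggr)dx
+\frac b\varepsilon\sqrt{rT(E)X(E)}\\
&\le(1+\varepsilon)\LL_{1,d}^{\cl}J(E)
+\frac b\varepsilon\sqrt{rT(E)X(E)}.
\endaligned
$$
In the second line we maximized the integrand over $\rho\ge0$.
We integrate against $dm(E)$ and apply~\eqref{J}, the
Cauchy--Schwarz inequality, \eqref{intT} and~\eqref{intX}:
$$
\frac1r\sum_j|\mu_j|^\gamma
\le(1+\varepsilon)\LL_{\gamma,d}^{\cl}I
+C\varepsilon^{-1}\delta^{2\theta}I.
$$
Setting $\varepsilon=\delta^\theta$ proves~\eqref{concl}.

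Finally, let $\ell=\LL_{\gamma,d}^{\sol}/r$. By~\eqref{RS} we have
$\LL_{\gamma,d}<1/4$, so we can fix $\delta$ with
$\LL_{\gamma,d}-\ell<\delta\le1/4$. Take a sequence of potentials
for which $(rI)^{-1}\sum_j|\mu_j|^\gamma\to\ell$. In view
of~\eqref{LT}, all but finitely many of them satisfy~\eqref{hyp}.
Hence $\ell\le\LL_{\gamma,d}^{\cl}+C\delta^\theta$. Letting $\delta$
decrease to $\LL_{\gamma,d}-\ell$ gives~\eqref{main2}.
\end{proof}

We can now combine the results obtained so far.

\begin{theorem}\label{T:main}
Let $d\ge2$ and $\gamma\ge1$. If
$\LL_{\gamma,d}=\LL_{\gamma,d}^{\cl}$, then
$\LL_{\gamma,d}^{\sol}=(d-1)\LL_{\gamma,d}^{\cl}$. Otherwise
$\LL_{\gamma,d}^{\sol}<(d-1)\LL_{\gamma,d}$. In particular, the
following statements hold.
\begin{enumerate}
\item For $\gamma\ge3/2$ and every $d\ge2$,
$$
\sum_j|\mu_j|^\gamma\le(d-1)\LL_{\gamma,d}^{\cl}
\int V^{\gamma+d/2}dx,
$$
and the constant is sharp.
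\item For all sufficiently large $d$ the same is true for every
$\gamma\ge1$, and $\kk_d^{\sol}=(d-1)^{2/d}\kk_d^{\cl}$.
\item For $d\ge3$ the Lieb--Thirring conjecture
$\LL_{1,d}=\LL_{1,d}^{\cl}$ is equivalent to the identity
$\kk_d^{\sol}=(d-1)^{2/d}\kk_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from~\eqref{main1}. If
$\LL_{\gamma,d}^{\sol}=(d-1)\LL_{\gamma,d}$, then the right-hand side
of~\eqref{main2} vanishes, so that
$\LL_{\gamma,d}\le\LL_{\gamma,d}^{\cl}$. This proves the second
assertion and~\eqref{iff}, of which (3) is the case $\gamma=1$.
Statement (1) uses the equality $\LL_{\gamma,d}=\LL_{\gamma,d}^{\cl}$
from~\cite{LW}. Statement (2) uses the equality
$\LL_{1,d}=\LL_{1,d}^{\cl}$ for large $d$ from~\cite{CDL}, which
extends to $\gamma\ge1$ by~\cite{AL}. This is the only place
where~\cite{CDL} is needed.
\end{proof}

\section{Auxiliary inequalities}\label{S:Aux}

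Both propositions of this section concern arbitrary scalar operators
$G\in\mathcal D$, $G\ne0$. We abbreviate $\rho=\rho_G$, $T=T(G)$,
$X=X(G)$ and $Y=Y(G)$. The first proposition says that an almost
extremal operator in~\eqref{var} is almost a projection. It requires
no knowledge of $\kk_d$ or of the existence of extremals.

\begin{proposition}\label{P:proj}
If $\int\rho^qdx=(1-\delta)\kk_dT$, then
$$
X\le\bigl(\delta+\sqrt{(d+2)\delta}\,\bigr)T
\le(1+\sqrt{d+2})\,\delta^{1/2}\,T.
$$
\end{proposition}

\begin{proof}
Let $\sigma$ be the density of $G-G^2$, so that
$0\le\sigma\le\rho$. The operators $G\pm(G-G^2)$ are $2G-G^2$ and
$G^2$, and both belong to $\mathcal D$. By~\eqref{var},
\begin{equation}\label{pm}
\int(\rho\pm\sigma)^qdx\le\kk_d(T\pm X).
\end{equation}
Since $1<q\le2$, all even coefficients of the binomial series of
$(1+t)^q$ are non-negative. Hence
$$
(1+t)^q+(1-t)^q\ge2+q(q-1)t^2,\qquad|t|\le1.
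$$
Adding the two inequalities~\eqref{pm} therefore gives
\begin{equation}\label{sigma}
q(q-1)\int_{\{\rho>0\}}\rho^{q-2}\sigma^2dx\le2\delta\,\kk_dT.
\end{equation}
Next we use~\eqref{pm} with the minus sign, the convexity bound
$(\rho-\sigma)^q\ge\rho^q-q\rho^{q-1}\sigma$, the Cauchy--Schwarz
inequality and~\eqref{sigma}:
$$
\kk_dX\le\delta\,\kk_dT+q\int\rho^{q-1}\sigma\,dx
\le\kk_dT\biggl(\delta+\sqrt{\frac{2q\delta}{q-1}}\,\biggr).
$$
It remains to note that $2q/(q-1)=d+2$ and $0\le\delta\le1$.
\end{proof}

The second proposition shows that any excess over the semiclassical
constant must come from coupling between different directions.

\begin{proposition}\label{P:TF}
For every $\varepsilon>0$,
\begin{equation}\label{TF1}
\int\rho^qdx\le(1+\varepsilon)^{2/d}\,\kk_d^{\cl}
\Bigl(T+\frac b\varepsilon\sqrt{TY}\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{TF2}
\int\rho^qdx\le\kk_d^{\cl}\,T
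\Bigl(1+b^{1/2}(Y/T)^{1/4}\Bigr)^q.
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda>0$ we write $\varphi_j=\varphi_j^<+\varphi_j^>$, where
the two parts have Fourier transforms supported in $\{|\xi|<\lambda\}$
and $\{|\xi|\ge\lambda\}$, respectively. Then
$$
\rho=\rho_\lambda^<+\rho_\lambda^>+2\Re c_\lambda,
$$
where
$$
\rho_\lambda^<=\sum_jn_j|\varphi_j^<|^2,\qquad
\rho_\lambda^>=\sum_jn_j|\varphi_j^>|^2,\qquad
c_\lambda=\sum_jn_j\varphi_j^>\,\overline{\varphi_j^<}.
$$
As in~\cite{Rumin}, Bessel's inequality and Plancherel's theorem give
\begin{equation}\label{Rumin}
\rho_\lambda^<(x)\le a\lambda^d,\qquad
\int_0^\infty\!\!\int\rho_\lambda^>\,dx\,d(\lambda^2)=T.
\end{equation}
We have
$2|c_\lambda|\le\varepsilon a\lambda^d
+|c_\lambda|^2/(\varepsilon a\lambda^d)$, and so pointwise
$$
\rho_\lambda^>+\frac{|c_\lambda|^2}{\varepsilon a\lambda^d}
\ge\bigl(\rho-(1+\varepsilon)a\lambda^d\bigr)_+.
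$$
For $B>0$ the integral of $(\rho-B\lambda^d)_+$ with respect to
$d(\lambda^2)$ equals $q^{-1}B^{-2/d}\rho^q$. Integrating in
$\lambda^2$ and $x$, we obtain from~\eqref{Rumin}
\begin{equation}\label{layer}
T+\frac1\varepsilon\int_0^\infty
\frac{\|c_\lambda\|^2}{a\lambda^d}\,d(\lambda^2)
\ge\frac1{(1+\varepsilon)^{2/d}\kk_d^{\cl}}\int\rho^qdx.
\end{equation}

It remains to estimate the interference term. Its Fourier transform
is
$$
\widehat c_\lambda(\zeta)=(2\pi)^{-d/2}
\int_{B_\lambda(\zeta)}\widehat G(\eta+\zeta,\eta)\,d\eta,\qquad
B_\lambda(\zeta)=\{\eta:\ |\eta|<\lambda\le|\eta+\zeta|\}.
$$
Let $t>0$. We apply the Cauchy--Schwarz inequality with the weight
$t^2+s(\eta+\zeta,\eta)^2$ and use Lemma~\ref{L:vol} from the
Appendix. After integration in $\zeta$ this gives
$$
\|c_\lambda\|^2\le\frac{3\pi\omega_{d-1}\lambda^d}{2(2\pi)^d}
\iint_{|\eta|<\lambda\le|\xi|}
\Bigl(t+\frac{s(\xi,\eta)^2}t\Bigr)
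|\widehat G(\xi,\eta)|^2d\xi\,d\eta.
$$
The factor in front of the integral equals $ab\lambda^d/2$. For fixed
$\xi$ and $\eta$, the set of admissible values of $\lambda^2$ has
length at most $|\xi|^2$. Hence, by~\eqref{TG2},
$$
\int_0^\infty\frac{\|c_\lambda\|^2}{a\lambda^d}\,d(\lambda^2)
\le\frac b2\Bigl(tT+\frac Yt\Bigr).
$$
The infimum of the right-hand side over $t$ is $b\sqrt{TY}$, and
\eqref{layer} becomes~\eqref{TF1}.

We have $Y>0$, because $\widehat G$ is a non-zero function in $L_2$
and $s>0$ almost everywhere. The choice
$\varepsilon=b^{1/2}(Y/T)^{1/4}$ in~\eqref{TF1} gives~\eqref{TF2}.
\end{proof}

\section{Appendix. Nearly parallel momenta}\label{S:Appen}

\begin{lemma}\label{L:vol}
For all $\lambda,t>0$ and $\zeta\in\R^d\setminus\{0\}$,
$$
\int_{B_\lambda(\zeta)}\frac{d\eta}{t^2+s(\eta+\zeta,\eta)^2}
\le\frac{3\pi\omega_{d-1}}{2t}\,\lambda^d.
$$
\end{lemma}

\begin{proof}
By scaling we may assume that $\lambda=1$. For $y>0$ let $v(y)$ be
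the volume of the set of $\eta\in B_1(\zeta)$ for which
$s(\eta+\zeta,\eta)\le y$. We claim that
\begin{equation}\label{v}
v(y)\le3\omega_{d-1}\,y.
\end{equation}
Let $\eta_\perp$ be the component of $\eta$ orthogonal to $\zeta$.
The parallelogram spanned by $\eta$ and $\eta+\zeta$ has the same
area as the one spanned by $\eta$ and $\zeta$. Thus
$$
|\eta|\,|\eta+\zeta|\,s(\eta+\zeta,\eta)=|\eta_\perp|\,|\zeta|.
$$
On the set in question we therefore have
$$
|\eta_\perp|\le R:=\min\bigl\{1,\ y(1+|\zeta|)/|\zeta|\bigr\}.
$$
A line parallel to $\zeta$ meets $B_1(\zeta)$ in an interval of
length at most $2$ from which its translate by $-\zeta$ has been
removed. This set has length at most $\min\{|\zeta|,2\}$. Since
$d\ge2$ and $R\le1$, we have $R^{d-1}\le R$, and so
$$
v(y)\le\omega_{d-1}R^{d-1}\min\{|\zeta|,2\}
\le\omega_{d-1}\,y\,\frac{1+|\zeta|}{|\zeta|}\,\min\{|\zeta|,2\}
\le3\omega_{d-1}\,y.
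$$
This proves~\eqref{v}. The integral in the lemma equals
$$
\int_0^\infty\frac{2y\,v(y)}{(t^2+y^2)^2}\,dy
\le3\omega_{d-1}\int_0^\infty\frac{2y^2\,dy}{(t^2+y^2)^2}
=\frac{3\pi\omega_{d-1}}{2t}\,.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.\,Aizenman and E.H.\,Lieb,
On semi-classical bounds for eigenvalues of Schr\"odinger operators.
\textit{Phys. Lett.} \textbf{66A} (1978), 427--429.

\bibitem{FGL} R.L.\,Frank, D.\,Gontier, and M.\,Lewin,
The nonlinear Schr\"odinger equation for orthonormal functions II:
Application to Lieb--Thirring inequalities.
\textit{Commun. Math. Phys.} \textbf{384} (2021), 1783--1828.

\bibitem{FI} R.L.\,Frank and P.\,Ivanisvili,
The sharp Lieb--Thirring inequality in two dimensions at small
exponents. arXiv:2612.36743 (2026).

\bibitem{FLLS} R.L.\,Frank, M.\,Lewin, E.H.\,Lieb, and R.\,Seiringer,
A positive density analogue of the Lieb--Thirring inequality.
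\textit{Duke Math. J.} \textbf{162} (2013), 435--495.

\bibitem{IStokes} A.A.\,Ilyin,
On the spectrum of the Stokes operator. arXiv:0802.4358 (2008).

\bibitem{I11} A.A.\,Ilyin,
Lieb--Thirring inequalities on some manifolds.
arXiv:1104.2488 (2011).

\bibitem{IKZ} A.\,Ilyin, A.\,Kostianko, and S.\,Zelik,
Applications of the Lieb--Thirring and other bounds for orthonormal
systems in mathematical hydrodynamics. arXiv:2202.01531 (2022).

\bibitem{IMT} A.A.\,Ilyin, A.\,Miranville, and E.S.\,Titi,
A small viscosity sharp estimate for the global attractor of the 2-D
damped-driven Navier--Stokes equations.
\textit{Commun. Math. Sci.} \textbf{2} (2004), 403--426.

\bibitem{LW} A.\,Laptev and T.\,Weidl,
Sharp Lieb--Thirring inequalities in high dimensions.
\textit{Acta Math.} \textbf{184} (2000), 87--111.

\bibitem{Lieb} E.H.\,Lieb,
On characteristic exponents in turbulence.
\textit{Commun. Math. Phys.} \textbf{92} (1984), 473--480.

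\bibitem{LT} E.H.\,Lieb and W.\,Thirring,
Inequalities for the moments of the eigenvalues of the Schr\"odinger
Hamiltonian and their relation to Sobolev inequalities.
In \textit{Studies in Mathematical Physics},
Princeton University Press, 1976, 269--303.

\bibitem{Met} G.\,M\'etivier,
Valeurs propres d'op\'erateurs d\'efinis par la restriction de
syst\`emes variationnels \`a des sous-espaces.
\textit{J. Math. Pures Appl.} \textbf{57} (1978), 133--156.

\bibitem{Nam} P.T.\,Nam,
Lieb--Thirring inequality with semiclassical constant and gradient
error term. \textit{J. Funct. Anal.} \textbf{274} (2018), 1739--1746.

\bibitem{RS} L.\,Read and M.R.\,Schulz,
The sharp one-dimensional Lieb--Thirring inequality for the sum of
eigenvalues. arXiv:2609.10478 (2026).

\bibitem{Rumin} M.\,Rumin,
Balanced distribution-energy inequalities and related entropy bounds.
\textit{Duke Math. J.} \textbf{160} (2011), 567--597.

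\bibitem{SS} R.\,Seiringer and J.P.\,Solovej,
A simple approach to Lieb--Thirring type inequalities.
\textit{J. Funct. Anal.} \textbf{285} (2023), 110129.

\bibitem{CDL}
Sharp Lieb--Thirring inequalities via compensated dimensional lifting.
Preprint, arXiv:2612.37724 (2026).

\bibitem{T} R.\,Temam,
\textit{Infinite Dimensional Dynamical Systems in Mechanics and
Physics}, 2nd ed., Springer-Verlag, New York, 1997.

\end{thebibliography}

\end{document}
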